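\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\sss}{\boldsymbol{s}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\vhat}{\widehat{v}}
\newcommand{\norm}[1]{\|#1\|}

\title{Short Proofs of the Non-Hyperuniformity\\ of Second Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
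\maketitle

\begin{abstract}
Frommer and Hanke have shown that nontrivial second order statistics in a large
ball have a variance of at least volume order, both for determinantal processes
with projection kernels and for Gibbs processes with superstable pair
interactions. We give short proofs of the two parts of this result, under the
original assumptions. In the determinantal case a single block determinant
exhibits the asymptotic variance as the integral of a square. In the Gibbs case
we add a Poisson process and draw random bonds in such a way that the isolated
points behave like fair coins. This gives a somewhat stronger bound, which
holds for statistics of any order.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications.} 60G55, 82B21}

\section{Introduction}
A stationary point process is \emph{hyperuniform}, in the terminology of
Torquato and Stillinger~\cite{TS03}, if the variance of the number of its
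points in a large ball is negligible compared to the volume of the ball. The
same question can be asked about sums over pairs of points, the
\emph{second order statistics}. Frommer and Hanke~\cite{FH26} have answered it
for
\begin{itemize}
\item[(i)] determinantal point processes with a translation invariant
projection kernel;
\item[(ii)] Gibbs point processes with a superstable pair potential, at any
activity and temperature.
\end{itemize}
Their main result, Theorems~4.2 and~4.4 of \cite{FH26}, says that in both cases
no nontrivial second order statistic is hyperuniform.

Their proofs rest on long computations. For (i) the correlation functions of
orders three and four are expanded, and the resulting integrals are regrouped
and Fourier transformed group by group. For (ii) the statistic is compared with
two compensators, in the tradition of Ginibre~\cite{Gin67},
Ruelle~\cite{Rue70}, and Dereudre and Flimmel~\cite{DF24}. This takes five
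additional second moments, four remainder terms, and a cancellation within a
polynomial of fifteen terms in the Mayer function.

Here each computation is replaced by a structural observation. For (i) the
second moment is the integral of one $4\times4$ determinant. Its terms either
make up the squared mean, or vanish in the limit because the kernel is a
projection, or combine to a square. For (ii) we superpose an independent Poisson
process and draw a random graph on the union, such that each isolated vertex is
equally likely to come from either process. The variance bound then follows from
the orthogonality of products of fair signs, without remainder terms.

Several ingredients are borrowed. The block determinant is Wick's theorem for
free fermions, whose connection with determinantal processes is described by
Lytvynov~\cite{Lyt02}. In that language the square is the familiar contribution
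of two particle-hole pairs. The last step for (i), which shows that a Fourier
transform is locally constant, is taken from \cite{FH26}. Decoupling an
interaction by random bonds is the device of Edwards and Sokal~\cite{ES88}; see
Georgii and H\"aggstr\"om~\cite{GH96} for continuum systems, and
\cite{BL23,HOS26} for couplings of repulsive Gibbs processes with random
connection models. Variance bounds for Gibbs functionals by conditional
independence, there of well separated cubes, occur in Xia and
Yukich~\cite{XY15}. We are not aware of an earlier use of the present graph for
this purpose.

Among related results, Aguirre, Soshnikov, and Sumpter~\cite{AgSS21} have
computed variances of pair statistics for the circular unitary ensemble.
Bj\"orklund~\cite{Bjo26} has shown that determinantal processes from a wider
class of projection kernels are not hyperuniform of order two. This means that
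some compactly supported pair statistic, truncated in a different way, fails to
be hyperuniform.

We proceed as follows. Section~\ref{Sec:models} fixes the setting, and
Section~\ref{Sec:second} contains the two theorems and their proofs.
Section~\ref{Sec:Henderson} records consequences for the structure factor and
the inverse Henderson problem. Two elementary lemmas are verified in
Section~\ref{Sec:aux}. The proofs of the two theorems do not use any result of
\cite{FH26}.

\section{The two model processes}
\label{Sec:models}
We adopt the setting of \cite{FH26}. A point process is a random locally finite
set $\gamma\subset\R^d$. We write $\xx_n=(x_1,\dots,x_n)$, and sums over
$x_1\neq\dots\neq x_n$ run over ordered tuples of pairwise distinct points. The
correlation functions $\rho^{(n)}$ are characterized by
\[
   \E\Bigl[\sum_{x_1\neq\dots\neq x_n\in\gamma}G(\xx_n)\Bigr]
   =\int_{(\R^d)^n}G(\xx_n)\rho^{(n)}(\xx_n)\rmd\xx_n
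\]
for all measurable $G\geq0$. For a stationary process we put $\rho=\rho^{(1)}$
and $\rho_2(x)=\rho^{(2)}(x,0)$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Determinantal point processes}
Let $e_p(x)=e^{2\pi\mathrm{i}p\cdot x}$ and
$\vhat(\xi)=\int v(x)e_{-\xi}(x)\rmd x$. Fix a measurable set $E=-E\subset\R^d$
with $|E|=1$, and let
\[
   K(x)=\int_E e_p(x)\rmd p\,.
\]
This function is real, even, and continuous. Since $\widehat K=1_E$, it
satisfies
\begin{equation}\label{eq:K}
   |K|\leq1\,,\qquad \norm{K}_{L^2}=1\,,\qquad K*K=K\,.
\end{equation}
The determinantal point process $\KK$ is the stationary process with
$\rho^{(n)}(\xx_n)=\det[K(x_i-x_j)]_{i,j=1}^n$; for its existence see
Soshnikov~\cite{Sos00}.

\subsection{Gibbs point processes}
Let $\beta,z>0$, and let $u:\R^d\to\R\cup\{+\infty\}$ be even with
$u(0)=+\infty$. We assume that $u(x)\geq\varphi(|x|)$ for $0<|x|<r_0$ and
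$|u(x)|\leq\psi(|x|)$ for $|x|\geq r_0$, where $r_0>0$ and $\varphi,\psi$ are
positive decreasing functions with
$\int_0^{r_0}r^{d-1}\varphi(r)\rmd r=\infty$ and
$\int_{r_0}^\infty r^{d-1}\psi(r)\rmd r<\infty$. For $u^\pm=\max\{\pm u,0\}$
this implies that
\begin{equation}\label{eq:u}
   u^-\in L^1(\R^d)\cap L^\infty(\R^d)\,,\qquad 1-e^{-\beta u^+}\in L^1(\R^d)\,.
\end{equation}
The energy needed to insert $x_1,\dots,x_n$ into a configuration $\zeta$ is
\[
   U(\xx_n\,|\,\zeta)=\sum_{i<j}u(x_i-x_j)+\sum_{i=1}^n\sum_{y\in\zeta}u(x_i-y)\,,
\]
with the value $+\infty$ if the series does not converge absolutely. We define
$U^+$ and $U^-$ in the same way, with $u^+$ and $u^-$ in place of $u$.

A $(\beta,z,u)$-Gibbs point process $\GG$ is a stationary solution of the
Georgii-Nguyen-Zessin equations~\cite{NZ79}
\begin{equation}\label{eq:GNZ}
   \E\Bigl[\sum_{x_1\neq\dots\neq x_n\in\gamma}G(\xx_n,\gamma)\Bigr]
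   =z^n\int_{(\R^d)^n}\E\Bigl[G(\xx_n,\gamma\cup\{x_1,\dots,x_n\})\,
     e^{-\beta U(\xx_n|\gamma)}\Bigr]\rmd\xx_n
\end{equation}
for all measurable $G\geq0$; the case $n=1$ implies the others by iteration. The
Poisson process with rate $z$ satisfies \eqref{eq:GNZ} with $U=0$, which is the
Mecke equation~\cite[Theorem~4.4]{LP18}. The correlation functions of $\GG$
satisfy
\begin{equation}\label{eq:R}
   \rho^{(n)}(\xx_n)=z^n\,\E\bigl[e^{-\beta U(\xx_n|\gamma)}\bigr]\leq q^n\,,
   \qquad n\in\N\,,
\end{equation}
for some $q=q(\beta,z,u)$. The identity follows from \eqref{eq:GNZ}. The
inequality is Ruelle's bound for tempered Gibbs measures~\cite{Rue70}; it is a
standing property of $\GG$ in \cite{FH26}, and so it is here.

For fixed $\xx_n$ the variable $U^-(\xx_n\,|\,\gamma)$ has finite expectation by
\eqref{eq:u}. Hence it is almost surely finite, and then $U=U^+-U^-$.

\section{Second order statistics}
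\label{Sec:second}
Throughout, $\Lambda$ is the ball of radius $\ell$ around the origin,
$v\in L^1(\R^d)\cap L^2(\R^d)$ is real and even, and
\[
   V_\Lambda=\sum_{x_1\neq x_2\in\gamma\cap\Lambda}v(x_1-x_2)\,.
\]

\subsection{Determinantal point processes}
Let $Q=\delta-K$ be the kernel of the complementary projection, where $\delta$
is the Dirac measure. For $\xx=(x_1,x_2)$ and $\yy=(y_1,y_2)$ we denote the
$2\times2$ matrices with entries $K(x_i-y_j)$ and $Q(x_i-y_j)$ by $K[\xx,\yy]$
and $Q[\xx,\yy]$.

\begin{lemma}\label{Lem:Wick}
For the process $\KK$ we have
\begin{equation}\label{eq:Wick}
   \E\bigl[V_\Lambda^2\bigr]=\int_{\Lambda^4}v(x_1-x_2)\,v(y_1-y_2)\,
   \det\begin{bmatrix}K[\xx,\xx]&K[\xx,\yy]\\-Q[\yy,\xx]&K[\yy,\yy]\end{bmatrix}
   \rmd\xx\rmd\yy\,.
\end{equation}
Here the determinant stands for its Leibniz expansion, and a factor
$\delta(y_j-x_i)$ replaces the integration over $y_j$ by evaluation at
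$y_j=x_i$.
\end{lemma}

The verification consists of a column exchange; see Section~\ref{Subsec:auxK}.

\begin{theorem}[{\cite[Theorem~4.2]{FH26}}]\label{Thm:K}
Let $E_\xi=E\setminus(E+\xi)$. For the process $\KK$ the limit
$\sigma^2=\lim_{\ell\to\infty}\Var[V_\Lambda]/|\Lambda|$ exists, is finite, and
equals
\begin{equation}\label{eq:square}
   \sigma^2=\int_{\R^d}\int_{E_\xi\times E_\xi}
   \bigl(\vhat(\xi)-\vhat(p_1+p_2-\xi)\bigr)^2\rmd\pp_2\rmd\xi\,.
\end{equation}
It is positive for every even $v\in L^1(\R^d)\cap L^2(\R^d)\setminus\{0\}$.
\end{theorem}

\begin{proof}
Each Leibniz term in \eqref{eq:Wick} takes the same number $k\in\{0,1,2\}$ of
factors from the two off-diagonal blocks. The terms with $k=0$ add up to
$\rho_2(x_1-x_2)\rho_2(y_1-y_2)$ and produce $\E[V_\Lambda]^2$, so the others
produce the variance. The terms with $k=2$ add up to
$\det K[\xx,\yy]\det Q[\xx,\yy]$.

Substitute $\xx=(w+a,w)$ and $\yy=(w-t+b,w-t)$. The diagonal blocks then depend
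only on $a$ and $b$, while
\[
   \bigl[x_i-y_j\bigr]_{i,j=1}^2=\begin{bmatrix}t+a-b&t+a\\t-b&t\end{bmatrix}.
\]
With $|Q|=\delta+|K|$ we have $|K|*|Q|\leq2$ and $|Q|*|Q|\leq\delta+3$ by
\eqref{eq:K}. Bounding all other factors $K$ by one, we see that each term,
multiplied by $v(a)v(b)$, is absolutely integrable over $(a,b,t)\in(\R^d)^3$.
The bound is $2\norm{v}_{L^1}^2$ for $k=1$, and
$\norm{v}_{L^2}^2+3\norm{v}_{L^1}^2$ for $k=2$. Integration over $w$ and division
by $|\Lambda|$ give the weight
\[
   \bigl|\Lambda\cap(\Lambda-a)\cap(\Lambda+t-b)\cap(\Lambda+t)\bigr|\big/|\Lambda|\,,
\]
which is at most one and tends to one. By dominated convergence, $\sigma^2$
exists and is the sum of the unweighted integrals over $(a,b,t)$.

A term with $k=1$ depends on $t$ only through a product $K(t+c)Q(t+c')$, where
$c,c'\in\{0,a,-b,a-b\}$. Its integral over $t$ vanishes, because $K*Q=K-K*K=0$.
Only $k=2$ remains. Interchanging $y_1$ and $y_2$, i.e., replacing $(b,t)$ by
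$(-b,t-b)$, shows that the two terms of $\det Q[\xx,\yy]$ contribute equally.
Hence
\[
   \sigma^2=2\int_{(\R^d)^3}v(a)v(b)\,Q(t+a-b)\,Q(-t)\,\det K[\xx,\yy]\rmd(a,b,t)\,,
\]
where
\begin{align*}
   \det K[\xx,\yy]&=K(t+a-b)K(-t)-K(t+a)K(b-t)\\
   &=\int_{E^2}e_{p_1}(t+a-b)\,e_{p_2}(-t)\,\bigl(1-e_{p_1+p_2}(b)\bigr)\rmd\pp_2\,.
\end{align*}
Convolution with $e_pQ$ is the Fourier multiplier $1-1_{E+p}$, and $\vhat$ is
real and even. The theorems of Fubini and Plancherel therefore give
\begin{align*}
   \sigma^2&=2\int_{E^2}\int_{\R^d}v(a)\,
      \bigl((e_{p_1}Q)*(e_{p_2}Q)*(v-e_{p_1+p_2}v)\bigr)(a)\rmd a\rmd\pp_2\\
   &=2\int_{E^2}\int_{\xi\notin(E+p_1)\cup(E+p_2)}
      \vhat(\xi)\bigl(\vhat(\xi)-\vhat(p_1+p_2-\xi)\bigr)\rmd\xi\rmd\pp_2\,.
\end{align*}
Since $E=-E$, the reflection $\xi\mapsto p_1+p_2-\xi$ preserves the inner domain,
and $\xi\notin E+p_i$ is equivalent to $p_i\notin E+\xi$. Averaging the integrand
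with its reflection yields \eqref{eq:square}.

For the positivity we argue as in \cite{FH26}. Rewrite \eqref{eq:square} as
\[
   \sigma^2=\int_{(\R^d)^2}\bigl(\vhat(\xi)-\vhat(\xi')\bigr)^2\,\theta(\xi,\xi')
   \rmd(\xi,\xi')\,,\qquad
   \theta(\xi,\xi')=(1_{E_\xi}*1_{E_\xi})(\xi+\xi')\,.
\]
The function $\theta\geq0$ is continuous, because translation is continuous in
$L^2$. Moreover, $\int\theta(\xi,\xi')\rmd\xi'=|E_\xi|^2$, and Plancherel's
theorem gives
\[
   |E_\xi|=\int_{\R^d}K(x)^2\bigl(1-\cos(2\pi\xi\cdot x)\bigr)\rmd x>0
   \qquad\text{for }\xi\neq0\,.
\]
So for each $\xi\neq0$ there is a $\xi'$ such that $\theta(\,\cdot\,,\xi')>0$ in
a neighborhood of $\xi$. If $\sigma^2=0$, then the continuous integrand vanishes
everywhere, and $\vhat$ equals $\vhat(\xi')$ in this neighborhood. Thus $\vhat$
is constant on each connected component of $\R^d\setminus\{0\}$. As $\vhat$
vanishes at infinity, it follows that $v=0$.
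\end{proof}

\subsection{Gibbs point processes}
Let $\gamma$ have the law $\GG$, and let $\eta$ be an independent Poisson process
with rate $z$. The two sets are almost surely disjoint. Give the points of
$\gamma$ the sign $s(x)=+1$ and those of $\eta$ the sign $s(x)=-1$. Conditionally
on $(\gamma,\eta)$, join the pairs $\{x,y\}\subset\gamma\cup\eta$ independently
by bonds, where the probability of \emph{no} bond is
\begin{equation}\label{eq:bonds}
   e^{-\beta u^-(x-y)}\quad\text{if both points belong to $\gamma$}\,,\qquad
   e^{-\beta u^+(x-y)}\quad\text{otherwise}\,.
\end{equation}
Let $I\subset\gamma\cup\eta$ be the set of points without any bond. The signs of
these points are fair coins, in the following sense.

\begin{lemma}\label{Lem:coins}
For every $n\in\N$ and every measurable $G\geq0$,
\begin{equation}\label{eq:coins}
\begin{aligned}
   &\E\Bigl[\sum_{x_1\neq\dots\neq x_n\in I}
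      G\bigl(\xx_n,(s(x_i))_{i=1}^n,\gamma\setminus\{x_1,\dots,x_n\}\bigr)\Bigr]\\
   &\qquad=z^n\int_{(\R^d)^n}\E\Bigl[e^{-\beta U^+(\xx_n|\gamma\cup\eta)}
      \sum_{\sss_n\in\{\pm1\}^n}G(\xx_n,\sss_n,\gamma)\Bigr]\rmd\xx_n\,.
\end{aligned}
\end{equation}
The same holds for signed $G$ if the left-hand side is finite for $|G|$.
\end{lemma}

\begin{proof}
Fix $\sss_n$ and consider the tuples in $\gamma\cup\eta$ with these signs. Given
$(\gamma,\eta)$, such a tuple lies in $I$ with probability equal to the product
of the numbers \eqref{eq:bonds} over all pairs that contain some $x_i$. Apply
\eqref{eq:GNZ} to the $x_i$ with $s_i=+1$, and the Mecke equation to the others.
This turns the sum into $z^n\int\rmd\xx_n$ and inserts each $x_i$ into $\gamma$
or $\eta$, according to its sign. It also produces an additional factor
$e^{-\beta u}$ for exactly those of the above pairs which lie in the enlarged
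$\gamma$. Since
\[
   e^{-\beta u}\,e^{-\beta u^-}=e^{-\beta u^+}\,,
\]
every pair that contains some $x_i$ now carries the factor $e^{-\beta u^+}$,
whatever the signs are. (The infinite products may be combined because $U^-$ is
almost surely finite.) Summation over $\sss_n$ gives \eqref{eq:coins}. For signed
$G$ take positive and negative parts.
\end{proof}

Isolated points are not too rare. Namely, for the weight
\[
   m_n(\xx_n)=z^n\,\E\bigl[e^{-\beta U^+(\xx_n|\gamma\cup\eta)}\bigr]\leq z^n
\]
the Cauchy-Schwarz inequality gives the following bound; see
Section~\ref{Subsec:auxG}.

\begin{lemma}\label{Lem:m}
There is a constant $c_n=c_n(\beta,z,u)>0$ such that
$m_n\geq c_n(\rho^{(n)})^2$.
\end{lemma}

The theorem needs only the case $n=2$ of the next result, but the proof is the
same for all $n$.

\begin{proposition}\label{Prop:G}
Let $g_k\in L^2(\Lambda^k)$, $k=1,\dots,n$, be real symmetric functions, and let
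\[
   \Phi(\gamma)=\sum_{k=1}^n\ \sum_{x_1\neq\dots\neq x_k\in\gamma\cap\Lambda}g_k(\xx_k)\,.
\]
Then, under $\GG$,
\[
   \Var[\Phi]\geq\frac{n!}{2^n}\,c_n
   \int_{\Lambda^n}g_n(\xx_n)^2\rho^{(n)}(\xx_n)^2\rmd\xx_n\,.
\]
\end{proposition}

\begin{proof}
Put
\[
   T=\sum_{x_1\neq\dots\neq x_n\in I\cap\Lambda}s(x_1)\cdots s(x_n)\,g_n(\xx_n)\,,
   \qquad J=\int_{\Lambda^n}g_n^2\,m_n\rmd\xx_n\,.
\]
Each correlation function of $\gamma\cup\eta$ is bounded and $|\Lambda|<\infty$,
so the sums defining $\Phi$ and $T$ are square integrable, even with absolute
values inside. This justifies the following three applications of
Lemma~\ref{Lem:coins}.

First, $\E[T]=0$, because $\sum_{\sss_n}s_1\cdots s_n=0$.

Second, expand $T^2$ as a sum over two tuples, and group the terms according to
which of their entries coincide. If the two tuples do not consist of the same
points, then some sign occurs exactly once, and the sum over the signs in
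\eqref{eq:coins} vanishes. In the remaining $n!$ groups one tuple is a
permutation of the other. Hence $\E[T^2]=n!\,2^nJ$.

Third, for $\E[\Phi T]$ the sum over the signs in \eqref{eq:coins} is
\[
   g_n(\xx_n)\sum_{\sss_n\in\{\pm1\}^n}s_1\cdots s_n\,
   \Phi\bigl(\gamma\cup\{x_i:s_i=+1\}\bigr)=n!\,g_n(\xx_n)^2\,,
   \qquad\xx_n\in\Lambda^n\,.
\]
Indeed, a summand of $\Phi$ which does not involve $x_i$ cancels in the sum over
$s_i$. The summands which involve all of $x_1,\dots,x_n$ are $n!$ copies of
$g_n(\xx_n)$, and they occur only for $\sss_n=(1,\dots,1)$. Hence
$\Cov[\Phi,T]=n!\,J$.

The Cauchy-Schwarz inequality now reads $(n!\,J)^2\leq\Var[\Phi]\;n!\,2^nJ$.
Thus $\Var[\Phi]\geq n!\,2^{-n}J$, and Lemma~\ref{Lem:m} completes the proof.
\end{proof}

\begin{theorem}\label{Thm:G}
For every $(\beta,z,u)$-Gibbs point process $\GG$ there is a constant
$c=c(\beta,z,u)>0$ such that
\begin{equation}\label{eq:G}
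   \liminf_{\ell\to\infty}\frac{\Var[V_\Lambda]}{|\Lambda|}
   \geq c\int_{\R^d}v(x)^2\rho_2(x)^2\rmd x
   \geq\frac{c}{\norm{v}_{L^2}^2}\Bigl(\int_{\R^d}v(x)^2\rho_2(x)\rmd x\Bigr)^2
\end{equation}
for all even $v\in L^1(\R^d)\cap L^2(\R^d)\setminus\{0\}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{Prop:G} with $n=2$, $g_1=0$, and $g_2(\xx_2)=v(x_1-x_2)$.
With $c=c_2/2$ this gives
\begin{equation}\label{eq:finite}
   \frac{\Var[V_\Lambda]}{|\Lambda|}\geq c\int_{\R^d}
   \frac{|\Lambda\cap(\Lambda+x)|}{|\Lambda|}\,v(x)^2\rho_2(x)^2\rmd x\,.
\end{equation}
The fraction under the integral tends to one, so Fatou's lemma yields the first
inequality in \eqref{eq:G}. The second one is the Cauchy-Schwarz inequality.
\end{proof}

\begin{remark}
The inequality between the outer terms of \eqref{eq:G} is Theorem~4.4 of
\cite{FH26}. Both lower bounds are positive unless $v\rho_2=0$ almost everywhere,
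in which case $V_\Lambda=0$ almost surely.
\end{remark}

\section{Structure factor and inverse Henderson problem}
\label{Sec:Henderson}
Proposition~\ref{Prop:G} also contains two estimates which have separate proofs
in \cite{FH26}. For $n=1$ it gives
\[
   \Var\Bigl[\sum_{x\in\gamma}\phi(x)\Bigr]\geq\frac{c_1\rho^2}{2}\,\norm{\phi}_{L^2}^2
\]
for every bounded $\phi$ with compact support. This is the strict positivity of
the Bartlett spectral measure of $\GG$, and hence of its structure factor when
that exists; cf.~\cite[Theorem~3.2]{FH26}.

For $n=2$ the bound does not depend on $g_1$. With
$N_\Lambda=\#(\gamma\cap\Lambda)$, inequality \eqref{eq:finite} therefore holds
for $V_\Lambda-\lambda N_\Lambda$ in place of $V_\Lambda$, for every
$\lambda\in\R$. Minimizing over $\lambda$ we obtain
\[
   \liminf_{\ell\to\infty}\frac1{|\Lambda|}
   \Bigl(\Var[V_\Lambda]-\frac{\Cov[V_\Lambda,N_\Lambda]^2}{\Var[N_\Lambda]}\Bigr)
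   \geq c\int_{\R^d}v(x)^2\rho_2(x)^2\rmd x
\]
at every activity. Let $F$ be the map $u\mapsto\rho_2$ at fixed temperature and
density, which is to be inverted in the inverse Henderson problem. In the gas
phase, and for admissible perturbations $v$ of $u$, Proposition~5.1 of
\cite{FH26} identifies the left-hand side with $-(2/\beta)\int v\,F'[u]v\rmd x$.
Combined with that identity, the above inequality gives the negativity estimate
for $F'[u]$ in \cite[Theorem~5.3]{FH26}.

\section{Auxiliary results}
\label{Sec:aux}

\subsection{Determinantal point processes}
\label{Subsec:auxK}

\begin{proof}[Proof of Lemma~\ref{Lem:Wick}]
Write $V_\Lambda^2$ as a sum over $x_1\neq x_2$ and $y_1\neq y_2$. The
coincidences $y_j=x_i$ form a partial matching between the two pairs. Each
matching contributes to $\E[V_\Lambda^2]$ the integral of $v(x_1-x_2)v(y_1-y_2)$
against the correlation function of the distinct points.

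The matrix in \eqref{eq:Wick} is the $4\times4$ matrix of $K$ at
$(x_1,x_2,y_1,y_2)$, with $\delta(y_j-x_i)$ subtracted in the row of $y_j$ and
the column of $x_i$. Expanding the determinant multilinearly in the last two rows
again gives one term for each partial matching. In this term a matched pair
$(x_i,y_j)$ supplies a factor $-\delta(y_j-x_i)$, and the row of $y_j$ is
replaced by the unit vector with its one in the column of $x_i$.

For each matched pair exchange the columns of $x_i$ and $y_j$. This absorbs the
minus sign and moves the one to the diagonal. The rows that were not replaced
stay the same, because $y_j=x_i$. What is left is the principal minor of the
matrix of $K$ with the matched $y_j$ deleted, and this is the correlation
function of the distinct points.
\end{proof}

\subsection{Gibbs point processes}
\label{Subsec:auxG}

\begin{proof}[Proof of Lemma~\ref{Lem:m}]
By independence, $m_n(\xx_n)$ is the product of
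$z^n\,\E[e^{-\beta U^+(\xx_n|\gamma)}]$ and
\[
   \E\Bigl[\prod_{y\in\eta}\prod_{i=1}^ne^{-\beta u^+(x_i-y)}\Bigr]
   =\exp\Bigl(-z\int_{\R^d}\Bigl(1-\prod_{i=1}^ne^{-\beta u^+(x_i-y)}\Bigr)\rmd y\Bigr)
   \geq\exp\bigl(-nz\norm{1-e^{-\beta u^+}}_{L^1}\bigr)\,.
\]
From \eqref{eq:R}, $U=U^+-U^-$, the Cauchy-Schwarz inequality, and
$e^{-2\beta U^+}\leq e^{-\beta U^+}$ we get
\[
   \rho^{(n)}(\xx_n)^2\leq z^{2n}\,\E\bigl[e^{-\beta U^+(\xx_n|\gamma)}\bigr]\,
   \E\bigl[e^{2\beta U^-(\xx_n|\gamma)}\bigr]\,.
\]
It remains to bound the last factor uniformly in $\xx_n$. Let
$M=\norm{u^-}_{L^\infty}$ and
$h(y)=\exp\bigl(2\beta\sum_iu^-(x_i-y)\bigr)-1\geq0$. Since $e^r-1\leq re^r$ for
$r\geq0$, we have $\norm{h}_{L^1}\leq2\beta n\,e^{2\beta nM}\norm{u^-}_{L^1}$.
Expanding the product below over the finite subsets of $\gamma$ and using
\eqref{eq:R}, we conclude that
\[
   \E\bigl[e^{2\beta U^-(\xx_n|\gamma)}\bigr]
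   \leq e^{\beta n^2M}\,\E\Bigl[\prod_{y\in\gamma}\bigl(1+h(y)\bigr)\Bigr]
   \leq e^{\beta n^2M}\sum_{k=0}^\infty\frac{(q\norm{h}_{L^1})^k}{k!}
   =e^{\beta n^2M+q\norm{h}_{L^1}}\,.\qedhere
\]
\end{proof}

\end{document}
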